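# A short proof of global existence for the thin film equation with convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chugunova, Pugh and Taranets proved that a long-wave unstable thin film equation with convection has global nonnegative weak solutions whose squared $H^1$ norm grows at most linearly in time. We prove this using one finite-dimensional ODE and one passage to the limit. The ODE is a Fourier–Galerkin scheme in which the flux law is divided by the mobility before it is projected. Its solutions satisfy the energy and entropy identities exactly, so they are positive and global. The proof needs no regularization of the mobility and no Schauder theory.

## 1. The result

Let $\mathbb T=\mathbb R/L\mathbb Z$ and $Q_T=\mathbb T\times(0,T)$. Unless indicated otherwise, $\int$ is taken over $\mathbb T$, $\iint$ is taken over $Q_T$, and $\|\cdot\|$ is the $L^2$ norm in $x$. We abbreviate $L^p(0,T;H^k(\mathbb T))$ to $L^pH^k$.

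Fix $a_0>0$, real numbers $a_1,a_2,a_3$, and $w\in C^2(\mathbb T)$. Put
$$
q[u]=a_0u_{xxx}+a_1u_x+a_2w',\qquad E(u)=\frac12\int\big(a_0u_x^2-a_1u^2-2a_2wu\big).
$$
We study the equation
$$
h_t+\big(h^3q[h]\big)_x+a_3h_x=0,\qquad h\ge0,
$$
which includes Pukhnachov's model of a liquid film on a rotating cylinder.

**Theorem 1.** Let $0\le h_0\in H^1(\mathbb T)$ and $\int 1/h_0<\infty$. Set $M=\int h_0$, $b=\max\{a_0+a_1,0\}$, and
$$
K=|a_2a_3|\,\|w'\|_\infty M,\qquad K_*=|a_2|\,\|w\|_\infty M+M^2\Big(\frac b{2L}+\frac{b^{3/2}}{\pi\sqrt{2a_0}}\Big).
$$
There is a continuous $h\ge0$ on $\mathbb T\times[0,\infty)$, with $h(0)=h_0$ and constant mass $M$, such that the following hold for every $T>0$.

**(a)** $h\in C^{1/2,1/8}_{x,t}(\overline{Q_T})\cap L^\infty H^1\cap L^2H^2$, $\;h_t\in L^2H^{-1}$, and $\sup_{t\le T}\int 1/h(t)<\infty$.

**(b)** For almost every $t$, the function $h(t)$ is strictly positive and lies in $H^3(\mathbb T)$. Moreover $h^{3/2}q[h]\in L^2(Q_T)$, and
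$$
\int_0^T\langle h_t,\phi\rangle\,dt=\iint\big(h^3q[h]+a_3h\big)\phi_x\qquad\text{for all }\phi\in L^2H^1. \tag{1}
$$

**(c)** With $\Lambda=a_0^{-1}\int_0^T\|h(t)\|_\infty^3\,dt$,
$$
E(h(T))+\iint h^3q[h]^2\le E(h_0)+KT, \tag{2}
$$
$$
\frac{a_0}4\|h(T)\|_{H^1}^2\le E(h_0)+KT+K_*, \tag{3}
$$
$$
\|h_x(T)\|^2\le\big(\|h_{0,x}\|^2+a_2^2\|w'\|^2\Lambda\big)e^{a_1^2\Lambda}. \tag{4}
$$

**(d)** $h\in C^{4,1}_{x,t}(\mathcal P)$, where $\mathcal P=\{(x,t):t>0,\ h(x,t)>0\}$.

The additional regularity of "strong" solutions does not depend on the construction.

**Theorem 2.** Let $h\ge 0$ be any function satisfying (a) and (b) on $Q_T$, with $h(0)=h_0$. If $-\frac12<\alpha<1$ and $\int h_0^{\alpha-1}<\infty$, then
$$
h^{(\alpha+2)/2}\in L^2H^2,\qquad h^{(\alpha+2)/4}\in L^4(0,T;W^{1,4}(\mathbb T)).
$$

### Relation to the original statement

Identify $\mathbb T$ with the interval $(-a,a)$, where $L=2a$. By (a), (b) and (d), $h$ is a generalized weak solution in the sense of [1, Definition 3.1] on every $Q_T$. Theorem 1 thus gives the local and global existence theorems [1, Theorems 1 and 3]. It also gives the growth bound [1, Lemma 4.2], with constants that are no larger. Theorem 2 gives [1, Theorem 2] on every time interval. We do not need the Hölder continuity of $w''$ or the conditions on the derivatives of $h_0$ at $\pm a$ assumed there.

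One inequality in [1, Theorem 1] needs a correction. It is printed as
$$
\|h_x(T)\|^2\le e^{B_0}\|h_{0,x}\|^2,\qquad B_0=2\big(a_1^2+a_2^2\|w'\|_\infty^2\big)\Lambda .
$$
When $a_2w'\equiv0$, this follows from (4). In general it is false. Take $a_2w'\not\equiv0$, $a_3=0$ and $h_0\equiv1$. The printed bound and conservation of mass give $h(T)\equiv1$. Then (2) forces the flux $h^3q[h]$ to vanish, so $h\equiv1$. But the flux of this function is $a_2w'\not\equiv0$.

The inequality is absent from the version [2]. The estimate actually proved in [1, Lemma 3.2] has right side $\max\{\|h_{0,x}\|^2,\|w'\|^2\}\,e^{2(a_1^2+a_2^2)\Lambda}$, and (4) implies that bound.

### Previous proofs

The proof in [1, 2] follows Bernis and Friedman [3]. It replaces $h^3$ by $|h|^4/(|h|+\varepsilon)+\delta$ and solves the resulting problem by Eidelman's theory of parabolic equations. A nonlinear Gronwall argument for a combination of $\|h_x\|^2$ and the entropy gives a uniform short existence time. One then lets $\delta\to0$, proves positivity, and lets $\varepsilon\to0$. Finally one restarts repeatedly and shows that the restart times do not accumulate. I know of no simpler proof of the full statement in the literature.

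For related equations there are three other standard routes.

- One can work with smooth positive solutions of a regularized equation, as Novick-Cohen and Shishkov do [4]. This still rests on parabolic regularity theory.
- One can apply the usual Galerkin method with a nondegenerate mobility and then remove the regularization, as Grün [5] and Elliott and Garcke [6] do. Wu and Xu [7] recently used this for a one-dimensional equation with cubic mobility. It takes two limits, approximate entropies and a separate proof of nonnegativity, and it does not by itself give (d).
- The schemes of Grün and Rumpf [8] and of Zhornitskaya and Bertozzi [9] preserve energy and entropy on a mesh, using a harmonic mean of the mobility. Gess, Gvalani, Kunick and Otto [10] interpret this as a mixed finite element method. Convergence requires an analysis of the discrete derivatives and the discrete mobility.

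### What is new

Our scheme is a spectral counterpart of the harmonic mean idea in [8–10]. Trigonometric polynomials are closed under differentiation, so the formal energy and entropy computations hold verbatim, including the convection terms. There are no discrete operators, approximate entropies or restarts, and there is only one limit. Parts (a)–(c) are proved in this way in §§2–3.

Two further arguments make the proof self-contained. Part (d) follows from one energy estimate for time differences (§4). Theorem 2 is proved directly for the weak solution (§5), whereas [1] carries its estimate through the approximation. To my knowledge, these three arguments have not previously been used to prove these results.

We use only textbook facts: existence and continuation for ODEs, Fejér means, one-dimensional Sobolev calculus, the Arzelà–Ascoli theorem, weak compactness and the linear Gronwall inequality.

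## 2. Three elementary lemmas

The first lemma uses the mass to control the destabilizing term, as in [11, 1]. Its proof is Nash's Fourier argument [12]. The other two lemmas go back to [3].

**Lemma 3.** If $0\le u\in H^1(\mathbb T)$ and $\int u=M$, then $\frac{a_0}4\|u\|_{H^1}^2\le E(u)+K_*$.

*Proof.* Write $u=\sum c_ke^{i\xi_kx}$ with $\xi_k=2\pi k/L$. Since $u\ge0$, we have $|c_k|\le M/L$. Counting the positive terms gives
$$
\frac b2\|u\|^2-\frac{a_0}4\|u_x\|^2=L\sum_k\Big(\frac b2-\frac{a_0}4\xi_k^2\Big)|c_k|^2\le\frac{bM^2}{2L}\Big(1+\frac L\pi\sqrt{\frac{2b}{a_0}}\Big).
$$
Insert this in $E(u)\ge\frac{a_0}2\|u\|_{H^1}^2-\frac b2\|u\|^2-|a_2|\|w\|_\infty M$. ∎

**Lemma 4.** If $0\le u\in H^2(\mathbb T)$ and $\int1/u<\infty$, then $\min u>0$.

*Proof.* The function $u$ is Lipschitz. A zero at $x_0$ would give $1/u\ge c/|x-x_0|$, which is not integrable. ∎

**Lemma 5.** Let $R=I\times(t_0,t_1)$ be a bounded rectangle. Suppose that $u\in C(\overline R)$ satisfies $u_t+F_x=0$ in distributions, and that $\sup_t\|u(t)\|_{H^1(I)}+\|F\|_{L^2(R)}\le A$. Then $\|u\|_{C^{1/2,1/8}(\overline R)}\le C_RA$.

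*Proof.* The embedding $H^1\subset C^{1/2}$ bounds $u$ and its Hölder seminorm in $x$. Given $x\in I$ and $0<r\le|I|$, choose $0\le\rho\in C_c^\infty(I)$, supported within distance $r$ of $x$, with $\int\rho=1$ and $\|\rho'\|\le Cr^{-3/2}$. Comparing $u(x,\cdot)$ with $\int_I u\rho$ gives
$$
|u(x,t)-u(x,s)|\le 2Ar^{1/2}+\Big|\int_s^t\!\!\int_I F\rho'\Big|\le CA\big(r^{1/2}+r^{-3/2}|t-s|^{1/2}\big).
$$
Take $r=|I|\,\big(|t-s|/(t_1-t_0)\big)^{1/4}$. ∎

## 3. Existence: proof of (a)–(c)

### Step 1. The ODE

Let $X_N$ be the space of real trigonometric polynomials of degree at most $N$, and let $X_N^+$ be its open subset of strictly positive functions. For $u\in X_N^+$, define the flux $j=j(u)\in X_N$ by
$$
\boxed{\ \int\frac{j\,\varphi}{u^3}=\int q[u]\,\varphi\qquad\text{for all }\varphi\in X_N.\ } \tag{5}
$$
The left side is an inner product on $X_N$ that depends smoothly on $u$. Hence $j(u)$ exists, is unique, and is smooth in $u$. Let $u$ be the maximal solution in $X_N^+$ of
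$$
u_t+(j+a_3u)_x=0,\qquad u(0)=\mathcal F_N*h_0, \tag{6}
$$
where $\mathcal F_N\ge0$ is the Fejér kernel, normalized to have integral one.

The initial value is positive because $h_0>0$ almost everywhere. It has mass $M$, and it tends to $h_0$ in $H^1$ as $N\to\infty$. Jensen's inequality gives $\int1/u(0)\le\int1/h_0$.

### Step 2. Energy and entropy

Equation (6) conserves mass. Taking $\varphi=j$ in (5), and using $\int uu_x=\int uu_{xxx}=0$, we get
$$
\frac d{dt}E(u)=-\int q[u]\,(j+a_3u)=-\int\frac{j^2}{u^3}-a_2a_3\int w'u\le-\int\frac{j^2}{u^3}+K. \tag{7}
$$
Taking $\varphi=u_x$ in (5), we get
$$
\frac d{dt}\int\frac1{2u}=\int\frac{j\,u_x}{u^3}=\int q[u]\,u_x=-a_0\|u_{xx}\|^2+a_1\|u_x\|^2+a_2\int w'u_x. \tag{8}
$$

Fix $T$, and consider the part of $[0,T]$ on which $u$ exists. By (7) and Lemma 3, both $\|u(t)\|_{H^1}$ and $\iint j^2/u^3$ are bounded. Hence so are $\|u(t)\|_\infty$, $\iint j^2$, and the last two terms of (8). Integrating (8) now gives
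$$
\sup_t\Big(\|u\|_{H^1}+\int\frac1u\Big)+\iint\big(u_{xx}^2+j^2\big)\le C_T, \tag{9}
$$
with $C_T$ independent of $N$.

The set
$$
\Big\{v\in X_N:\ v\ge0,\ \ \|v\|_{H^1}+\int\frac1v\le C_T\Big\}
$$
is bounded, and it is closed by Fatou's lemma. By Lemma 4 it lies in $X_N^+$. So $u$ stays in a compact subset of $X_N^+$ on bounded time intervals, and therefore exists for all $t\ge0$.

To obtain (4), put $p=a_1u_x+a_2w'$ and take $\varphi=j$ once more:
$$
\frac{a_0}2\frac d{dt}\|u_x\|^2=\int\Big(jp-\frac{j^2}{u^3}\Big)\le\frac14\int u^3p^2\le\frac12\|u\|_\infty^3\big(a_1^2\|u_x\|^2+a_2^2\|w'\|^2\big).
$$
By Gronwall's inequality, (4) holds with $u$ and $u(0)$ in place of $h$ and $h_0$.

### Step 3. The limit

Write $u_N,j_N$ for the functions just constructed. By (9), Lemma 5 and a diagonal argument, there is a subsequence such that, for every $T$,
$$
u_N\to h\ \text{ uniformly on }\overline{Q_T},\qquad u_N\rightharpoonup h\ \text{ in }L^2H^2,\qquad j_N\rightharpoonup J\ \text{ in }L^2(Q_T).
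$$
By (9), we also have $u_N(t)\rightharpoonup h(t)$ in $H^1$ for every $t$. The limit is nonnegative, has mass $M$ and initial value $h_0$, and satisfies
$$
h_t+(J+a_3h)_x=0. \tag{10}
$$
Part (a) follows from (9), (10), Lemma 5 and Fatou's lemma.

It remains to identify $J$. The set
$$
U=\{t\in(0,T):\min h(t)>0\}
$$
is open, and it has full measure by (a) and Lemma 4. Let $\Sigma\subset U$ be compact. On $\mathbb T\times\Sigma$ we have $1/u_N\to1/h$ uniformly. Therefore
$$
j_Nu_N^{-3}\rightharpoonup Jh^{-3},\qquad j_Nu_N^{-3/2}\rightharpoonup Jh^{-3/2}\qquad\text{in }L^2(\mathbb T\times\Sigma). \tag{11}
$$
Since $q$ is affine, $q[u_N]\rightharpoonup q[h]$ in $L^2H^{-1}$. So for each fixed trigonometric polynomial $\varphi$, both sides of (5) converge weakly in $L^2(\Sigma)$.

It follows that, for almost every $t\in\Sigma$, the distribution $q[h(t)]$ has the same Fourier coefficients as the $L^2$ function $J(t)/h(t)^3$. Exhausting $U$ by compact sets, we obtain
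$$
h(t)\in H^3(\mathbb T)\quad\text{and}\quad J=h^3q[h]\qquad\text{for almost every }t.
$$
Thus (10) is (1).

By (7), (11) and weak lower semicontinuity,
$$
E(h(T))+\int_\Sigma\!\int\frac{J^2}{h^3}\le E(h_0)+KT.
$$
Letting $\Sigma$ increase to $U$ gives (2), and this completes (b). Lemma 3 then gives (3). Inequality (4) passes to the limit by uniform convergence and weak lower semicontinuity. ∎

## 4. Classical regularity: proof of (d)

We use only (a) and (b), and write $J=h^3q[h]$. The plan is to show that $h_t$ is continuous and then read off the space derivatives from the equation.

Let $R=I\times(t_0,t_1)$ be a small rectangle with $\overline R\subset\mathcal P$. In this section, spatial norms and integrals are over $I$. Near $\overline R$ the function $h$ is bounded below by a positive constant, so $q[h]$ and $h_{xxx}$ are square integrable there. For small $s>0$, set
$$
\tilde h(t)=h(t+s),\qquad v=\frac{\tilde h-h}s,\qquad V(t)=-\frac1s\int_t^{t+s}(J+a_3h)\,d\tau .
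$$
By (10), $V_x=v$ and $v_t+F_x=0$, where
$$
F=\tilde h^3(a_0v_{xxx}+a_1v_x)+Dv,\qquad D=(\tilde h^2+\tilde hh+h^2)\,q[h]+a_3 .
$$
Both $V$ and $D$ are bounded in $L^2(R)$. Here and below, all bounds are independent of $s$.

**Interpolation.** Take $\zeta\in C_c^\infty(R)$ with $0\le\zeta\le1$. Put
$$
n_k(t)=\|\zeta^k\partial_x^kV\|\quad(0\le k\le4),\qquad m=n_1+n_2+n_3 .
$$
For $k=1,2,3$, one integration by parts gives $n_k^2\le n_{k-1}(n_{k+1}+Cn_k)$. Hence $n_k\le\varepsilon n_{k+1}+C_\varepsilon n_{k-1}$ for every $\varepsilon>0$. By induction on $k$, we may replace $n_{k-1}$ by $n_0$ in this last inequality. Consequently
$$
m\le\varepsilon n_4+C_\varepsilon n_0\qquad\text{for every }\varepsilon>0. \tag{12}
$$

**Energy estimate.** Let $z=\zeta^4v$. The product rule and the bound $\|z\|_\infty\le C\|z_x\|$ give
$$
(\zeta^4z_{xx})_x=\zeta^4\big(\zeta^4v_{xxx}+r_1\big),\qquad \zeta^4F=a_0\tilde h^3\zeta^4v_{xxx}+r_2,
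$$
where
$$
\|r_1\|+\|z_{xx}\|+\|(\zeta^4)_tv\|\le Cm,\qquad \|r_2\|\le Cm+C\|D\|\,\|z_x\| .
$$
The function $z$ has compact support in $R$. It lies in $L^2H^3$, and $z_t=(\zeta^4)_tv-\zeta^4F_x$ lies in $L^2H^{-1}$. Mollification in $x$ therefore justifies the identity
$$
\frac12\frac d{dt}\|z_x\|^2=-\langle z_t,z_{xx}\rangle=-\int\big(a_0\tilde h^3\zeta^4v_{xxx}+r_2\big)\big(\zeta^4v_{xxx}+r_1\big)-\int(\zeta^4)_t\,v\,z_{xx}.
$$
Recall that $n_4=\|\zeta^4v_{xxx}\|$ and that $\tilde h$ is bounded below. Young's inequality and (12) give, for some $c>0$,
$$
\frac d{dt}\|z_x\|^2+c\,n_4^2\le C\|V\|^2+C\|D\|^2\|z_x\|^2 .
$$
Since $z(t_0)=0$, Gronwall's inequality bounds $\sup_t\|z_x\|$ and $\int_{t_0}^{t_1}n_4^2\,dt$.

**Conclusion.** Work on a smaller rectangle where $\zeta=1$. There $v$ is bounded in $L^\infty_tH^1_x\cap L^2_tH^3_x$, so $F$ is bounded in $L^2$. By Lemma 5, $v$ is bounded in $C^{1/2,1/8}$. Letting $s\to0$ shows that $h_t$ is continuous and lies in $L^2_tH^3_x$.

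Hence $h\in C_tH^3_x$. In particular, $h_x$ and $h_{xx}$ are continuous, and $J\in C_tL^2_x$. Since $J_x=-h_t-a_3h_x$ is continuous, we get $J\in C_tC^1_x$. Finally,
$$
a_0h_{xxx}=J/h^3-a_1h_x-a_2w'\in C_tC^1_x .
$$
Every point of $\mathcal P$ lies inside such a smaller rectangle. This proves (d) and completes the proof of Theorem 1. ∎

## 5. Strong solutions: proof of Theorem 2

We use the $\alpha$-entropy computation of Beretta, Bertsch and Dal Passo [13] and of Bertozzi and Pugh [14]. Since $h(t)$ is positive for almost every $t$, we can apply it to $h$ itself.

For positive $u\in H^2(\mathbb T)$ and $\alpha<1$, integration by parts gives
$$
\frac{1-\alpha}3\int u^{\alpha-2}u_x^4=\int u^{\alpha-1}u_x^2u_{xx}.
$$
By the Cauchy–Schwarz inequality,
$$
\int u^{\alpha-2}u_x^4\le\frac9{(1-\alpha)^2}\int u^\alpha u_{xx}^2. \tag{13}
$$
Both $|(h^{(\alpha+2)/2})_{xx}|^2$ and $|(h^{(\alpha+2)/4})_x|^4$ are at most $C(h^\alpha h_{xx}^2+h^{\alpha-2}h_x^4)$. So it suffices to prove that $\iint h^\alpha h_{xx}^2<\infty$. For $\alpha\ge0$ this is immediate from (a). In particular, (13) with $\alpha=0$ gives
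$$
h_{xx}^2+h^{-2}h_x^4\in L^1(Q_T). \tag{14}
$$

Now let $-\frac12<\alpha<0$. For $\delta,\eta>0$, define smooth functions on $[0,\infty)$ by
$$
G(y)=\int_y^\infty\frac{(r-y)(r+\delta)^\alpha}{(r+\eta)^3}\,dr,\qquad g(y)=y^3G''(y)=(y+\delta)^\alpha\Big(\frac y{y+\eta}\Big)^3 .
$$
They satisfy $0\le G(y)\le y^{\alpha-1}/(1-\alpha)$ and $0\le g(y)\le y^\alpha$.

Take $\phi=G'(h)$ in (1). Since $h$ is continuous, $h\in L^2H^1$ and $h_t\in L^2H^{-1}$, mollification in $x$ shows that the left side equals $\int G(h(T))-\int G(h_0)$. On the right, the $a_3$ term is an exact $x$-derivative and vanishes. Integrating the term $g(h)h_xh_{xxx}$ by parts at almost every time, we find
$$
a_0\iint\Big(g(h)h_{xx}^2-\frac13g''(h)h_x^4\Big)\le\int\frac{h_0^{\alpha-1}}{1-\alpha}+\iint h^\alpha|h_x|\,|a_1h_x+a_2w'|=:C_0 .
$$
The constant $C_0$ is independent of $\delta$ and $\eta$. It is finite because $h^\alpha h_x=h^{\alpha+1/2}\cdot h^{-1/2}h_x$ lies in $L^4(Q_T)$ by (14).

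Fix $\delta$. The quantity $|g(y)|+y^2|g''(y)|$ is bounded uniformly in $y$ and $\eta$. Indeed, for $k\le2$, applying $y^k\partial_y^k$ to either factor of $g$ gives a function bounded independently of $\eta$. By (14) and dominated convergence, we may let $\eta\to0$. Writing $u=h+\delta$ and using (13), we obtain
$$
\frac{C_0}{a_0}\ge\iint\Big(u^\alpha u_{xx}^2+\frac{\alpha(1-\alpha)}3u^{\alpha-2}u_x^4\Big)\ge\frac{1+2\alpha}{1-\alpha}\iint(h+\delta)^\alpha h_{xx}^2 .
$$
Let $\delta\to0$ and apply monotone convergence. ∎
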